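\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\para}[2]{\par\medskip\noindent{\bf #1. #2}\ }
\newcommand{\pf}{\par\smallskip\noindent{\em Proof.}\ }
\newcommand{\eop}{\hfill$\diamondsuit$\par}

\begin{document}

\title[Resolution graphs of cyclic coverings]{Resolution Graphs of Cyclic Coverings\\ (The Exact Global Data)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an analytic function on a normal surface singularity $X$, with embedded resolution graph $\G$, and let $X_{f,N}$ be the normalization of $\{z^N=f\}$. N\'emethi computed the resolution graph of $X_{f,N}$ from $N$ and a $\Z$--covering of $\G$. We replace this covering by a smaller invariant, which determines the resolution graph as a graph over $\G$ and is determined by it. We list its values and show that all of them occur, even on every analytic structure when $\{f=0\}$ meets each exceptional curve often enough. We obtain a necessary and sufficient condition for $\G$ and $N$ alone to determine the link of $X_{f,N}$. When it fails, they do not even determine its first homology. In the last part we treat degenerations of complex curves. There the converse expected by Mart\'inez-Mar\'in for her base change criterion holds outside one family of graphs, and this family contains a counterexample.
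\end{abstract}

\maketitle

\subsection*{Introduction.}

Let $f:(X,o)\to(\C,0)$ be a non--zero analytic germ on a normal surface singularity, and let $X_{f,N}$ be the normalization of $\{z^N=f\}$. The main theorem of N\'emethi's article \cite{N} constructs the embedded resolution graph $\G(X_{f,N},z)$ from $N$ and the ``universal covering graph'' $G(X,f)$. The latter is a graph with a $\Z$--action whose quotient is the embedded resolution graph $\G=\G(X,f)$. The covering is superfluous if the link of $X$ is a rational homology sphere, and examples in \cite{N} show that sometimes it is needed (see also \cite[5.3]{NS}). This leaves three questions. How much of $G(X,f)$ is needed? Which graphs can the construction produce? When exactly is $\G$ enough?

Our main result, Theorem (3.2), answers them. For each prime power $q\,|\,N$, the covering gives classes in $H^1(C,\Z_q)$ for certain subgraphs $C\subset\G$. We keep only the {\em subgroups} generated by these classes, and the numbers of components of the covering above the non--rational curves. This invariant is equivalent to the graph $\G(X_{f,N},z)$ with its projection to $\G$, and it is subject only to some evident compatibility conditions. The answer to the third question reads as follows. Let $M_v$ be the greatest common divisor of the multiplicities of a vertex $v$ and its neighbours.

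\smallskip
{\em The pair $(\G,N)$ determines the link of $X_{f,N}$ if and only if, for every prime $p\,|\,N$, the vertices with $p\,|\,M_v$ have genus zero and span a forest. Otherwise it does not even determine the first homology group of the link.}
\smallskip

We also solve the realization problem on a {\em prescribed} analytic germ $X$, provided that $\{f=0\}$ meets the exceptional curves in enough points (2.5). Consequently, the phenomenon of N\'emethi's examples occurs for every $N\geq2$ on every singularity whose link is not a rational homology sphere (3.7).

The closest earlier work is the following. Equivariant coverings of graphs are classified in \cite{N} and, for all finite abelian groups, in \cite{LUZ}. Our classification forgets the action, as the resolution graph does. For curves over a discretely valued field, Mart\'inez-Mar\'in \cite{MM} recently proved that the analogue of the above condition is sufficient for the reduction type to determine its tame base change. She also proved that it characterizes uniqueness of the combinatorial {\em covering}. She expects it to be necessary for the reduction types of actual curves. Among the obstacles she lists are that the coverings might not be realizable, and that different coverings might have isomorphic total graphs. We deal with the first by a plumbing construction and with the second by a determinant inequality. In (3.11) we prove her expectation over $\C((t))$ outside one family of graphs, and we disprove it in genus three.

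Section 1 is combinatorial, Section 2 contains the realization theorems, and Section 3 applies both to cyclic coverings.

\section{$\Z$--coverings of graphs, forgetting the action}

In this section we classify cyclic coverings up to isomorphisms which need not be equivariant. Then we introduce a number which will separate coverings even as abstract graphs.

\para{1.1}{Notations.} We write $(\,,)$ and $[\,,]$ for g.c.d.\ and l.c.m., $\Z_n=\Z/n\Z$, and $c_\G$ for the first Betti number of a graph. The base graph $\G$ is finite, without loops or multiple edges. A {\em cycle} is an embedded circle.

A {\em cyclic covering} \cite[\S1]{N} is a finite graph $G$ with a $\Z$--action and an invariant morphism $G\to\G$, such that the fibres above the vertices $v$ and the edges $e$ are orbits. Their cardinalities $n_v,n_e$ are the {\em covering data}. After a choice of base points, the vertices of $G$ are the pairs $(v,i)$, $i\in\Z_{n_v}$. For each edge $e=vw$ there is an integer $a_{vw}=-a_{wv}$ such that
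\begin{equation}\label{adj}
(v,i)\text{ and }(w,j)\text{ are adjacent}\iff j\equiv i+a_{vw}\pmod{(n_v,n_w)},
\end{equation}
and adjacent vertices are joined by $n_e/[n_v,n_w]$ edges. Conversely, any integral $1$--cochain $a$ defines a covering $G(a)$ with these data. We call $G(0)$ {\em trivial}. A change of base points adds a coboundary to $a$, so every covering of a tree is trivial. The quotient $\md_NG=G/N\Z$ has data $(N,n_v),(N,n_e)$ and the same cochain.

\para{1.2}{Definition.} {\em Let $\G_q$ be the full subgraph on the vertices with $q\,|\,n_v$. On a connected component $C$ of $\G_q$, the cochain $a$ defines a class in $H^1(C,\Z_q)$ which depends only on $G$. Let $\Lambda_{q,C}$ be the subgroup it generates. The reduced datum $\kappa(G)$ consists of the covering data and of the subgroups $\Lambda_{q,C}$, where $q$ runs over the prime powers.

A family of cyclic subgroups $\Lambda_{q,C}\subset H^1(C,\Z_q)$ is compatible if the following holds. Whenever $C\subset C^-$ are components of $\G_{p^j}$ and $\G_{p^{j-1}}$, with $p$ prime and $j\geq2$, the reduction of $\Lambda_{p^j,C}$ modulo $p^{j-1}$ equals the restriction of $\Lambda_{p^{j-1},C^-}$ to $C$.}

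\para{1.3}{Theorem.} {\em a) Two cyclic coverings $G,G'$ are isomorphic as graphs over $\G$ if and only if $\kappa(G)=\kappa(G')$.

b) For fixed covering data, the families $\{\Lambda_{q,C}\}$ which occur are exactly the compatible ones.}

\pf Write $G=G(a)$ and $G'=G(a')$. Suppose that they are isomorphic over $\G$. Then the covering data agree. Let $C$ be a component of $\G_q$ and put $d=\gcd\{n_v:v\in C\}$. Choose base points so that $a=a'=0$ on a spanning tree of $C$.

The components of the part of $G$ above this tree form an orbit whose cardinality divides $d$, and $(v,i)\mapsto i\bmod d$ is constant on each of them. So they are indexed by $\Z_d$. The same holds for $G'$, and the isomorphism induces a permutation $\tau$ of $\Z_d$. The lifts of an edge $vw$ of $C$ lead from the component $i$ to the component $i+a_{vw}$. Therefore
$$\tau(i+a(\gamma))=\tau(i)+a'(\gamma)\qquad(\gamma\in H_1(C,\Z)).$$
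Thus $a,a':H_1(C,\Z)\to\Z_d$ have the same kernel, so they differ by a unit of $\Z_d$. Reducing modulo $q$, we get the equality of the subgroups.

Conversely, let $\kappa(G)=\kappa(G')$. We need permutations $\sigma_v$ of the sets $\Z_{n_v}$ which carry the relation (\ref{adj}) for $a$ to that for $a'$. By the Chinese remainder theorem we may assume that all $n_v$ are powers of one prime $p$. By induction on $j$ we construct permutations $\sigma_v^j$ of $\Z_{p^j}$, for $v\in\G_{p^j}$, such that $\sigma_v^j$ lifts $\sigma_v^{j-1}$ and
$$\sigma_w^j(i+a_{vw})=\sigma_v^j(i)+a'_{vw}\qquad\text{for every edge $vw$ of }\G_{p^j}.$$
Then we take $\sigma_v=\sigma_v^j$, where $p^j=n_v$.

The case $j=0$ is trivial. For $j\geq1$, fix a component $C$ of $\G_{p^j}$ and a vertex $v\in C$. By assumption $a'=ua$ as maps $H_1(C,\Z)\to\Z_{p^j}$, with $u$ a unit. Let $H$ be their image. We claim that $\sigma_v^{j-1}$ lifts to a permutation $\tau$ with $\tau(i+h)=\tau(i)+uh$ for all $h\in H$.

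If $H=0$, any lifting permutation will do. Otherwise $H\supset p^{j-1}\Z_{p^j}$. For one element $i$ of each coset of $H$, let $\tau(i)$ be any lift of $\sigma_v^{j-1}(i)$, and extend $\tau$ by the required rule. This map lifts $\sigma_v^{j-1}$, since the latter obeys the same rule modulo $p^{j-1}$. Its image is a union of cosets of $H$ and maps onto $\Z_{p^{j-1}}$, so $\tau$ is bijective.

Now put $\sigma_w^j(i+a(\pi))=\tau(i)+a'(\pi)$, where $\pi$ is a path in $C$ from $v$ to $w$. By the claim this does not depend on $\pi$. This completes the induction and proves a).

In b), compatibility is clearly necessary. For the converse we again treat one prime at a time. Suppose that $a$ gives the prescribed subgroups up to level $p^{j-1}$, and let $C$ be a component of $\G_{p^j}$. A surjection of finite cyclic groups is surjective on generators. Hence some generator of $\Lambda_{p^j,C}$ reduces to the class of $a$ modulo $p^{j-1}$. We obtain this generator by adding multiples of $p^{j-1}$ to $a$ on the edges of $C$, and the lower levels do not change.\eop

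\para{1.4}{Example.} If $\G$ is a cycle and $d=\gcd\{n_v\}$, there are $d$ equivariant classes of coverings \cite[\S1]{N}, but only one reduced datum for each divisor of $d$. If $\G$ is arbitrary and all $n_v$ are square free, the number of reduced data is
$$\prod_p\ \prod_{C\in\pi_0(\G_p)}\Big(1+\frac{p^{c_C}-1}{p-1}\Big).$$

\para{1.5}{-- Twisted determinants.} Let $A$ be a negative semidefinite matrix indexed by the vertices, with $A_{ww}=e_w<0$, with $A_{vw}=1$ if $vw$ is an edge, and with all other entries zero. Fix $G=G(a)$. For a root of unity $\lambda$ of order $q$, let $A_\lambda$ be the hermitian matrix obtained by restricting $A$ to $\G_q$ and replacing the entry of each edge $vw$ by $\lambda^{a_{vw}}$. Empty determinants being $1$, set
$$\Delta(G)=\prod_{\lambda\neq1}\det(-A_\lambda).$$
For a closed walk $\gamma$ in $\G$, let $d_\gamma$ be the g.c.d.\ of the $n_v$ along $\gamma$. We call $\gamma$ {\em balanced} for $G$ if $d_\gamma\,|\,a(\gamma)$.

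\para{1.6}{Lemma.} {\em Let $G,G'$ have the same covering data, and let $\Delta(G)\neq0$. If the balanced walks of $G'$ form a proper subset of those of $G$, then $\Delta(G')>\Delta(G)$.}

\pf Write $-A_\lambda=B(I-P_\lambda)B$, where $B=\operatorname{diag}(\sqrt{-e_w})$. The matrix $P_1$ has non--negative entries and $I-P_1\geq0$, so its spectral radius is at most $1$. The same follows for $P_\lambda$, whose entries are dominated by those of $P_1$. For $0<t<1$, the expansion $\log\det(I-tP)=-\sum_k t^k\operatorname{tr}(P^k)/k$ gives
$$\log\prod_\lambda\det(I-tP_\lambda)
=-\sum_\gamma\frac{t^{|\gamma|}}{|\gamma|}\,P(\gamma)\sum_{\lambda^{d_\gamma}=1}\lambda^{a(\gamma)}
=-\sum_{\gamma\text{ balanced}}\frac{t^{|\gamma|}}{|\gamma|}\,P(\gamma)\,d_\gamma .$$
Here $\gamma$ runs over the based closed walks, and $P(\gamma)>0$ is the product of the entries of $P_1$ along $\gamma$. So the ratio of the products for $G'$ and for $G$ is greater than $1$ and increases with $t$. Cancel the common factor $\lambda=1$ and let $t\to1$.\eop

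\smallskip
This is a form of the diamagnetic inequality for graph Laplacians (cf.\ \cite{Fm}). For factorizations over characters in harmonic coverings of graphs, see \cite{VZ}.

\section{The coverings which come from analytic germs}

We first recall the universal covering graph and determine its possible values when the analytic structure may vary. Most of the section is devoted to the case of a fixed analytic structure.

\subsection*{Admissible coverings.}

\para{2.1}{-- The graphs $\G(X,f)$ and $G(X,f)$.} We follow \cite[\S2]{N}. Let $Y\to X$ be an embedded resolution of $f$ whose dual graph $\G=\G(X,f)$ has no loops or multiple edges. Write $\operatorname{div}f=\sum m_vE_v$ and $D=\bigcup E_v$. The non--compact components are the arrows of $\G$; we give them genus zero. A compact component has genus $g_w$ and self--intersection $e_w$, and
\begin{equation}\label{rel}
e_wm_w+\sum_{v\text{ adjacent to }w}m_v=0.
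\end{equation}
Let $M_v$ be the g.c.d.\ of $m_v$ and the multiplicities of the neighbours of $v$. For a prime $p$, let $\G^{(p)}$ be the full subgraph on the vertices with $p\,|\,M_v$.

Let $T_v$ be a tubular neighbourhood of $E_v$, and let $F=f^{-1}(\delta)$ with $\delta>0$ small. The vertices of $G(X,f)$ are the components of the spaces $F\cap T_v$, its edges are those of the spaces $F\cap T_v\cap T_w$, and $\Z$ acts by the monodromy. This covering depends only on the topology of $(Y,D)$ and on the class $\xi_f\in H^1(Y\setminus D,\Z)$ of $\arg f$. The image of $H_1(T_v\setminus D)$ under $\xi_f$ is $n_v\Z$. In other words, $f$ has an $n$--th root on $T_v$ exactly when $n\,|\,n_v$. Moreover
\begin{equation}\label{adm}
n_{vw}=(m_v,m_w),\qquad n_v\,|\,M_v,\qquad n_v=M_v\ \text{ if }g_v=0.
\end{equation}

We call a cyclic covering of $\G$ {\em admissible} if it satisfies (\ref{adm}). The trivial admissible covering with all $n_v=M_v$ is called {\em split}.

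\para{2.2}{Proposition.} {\em Let $\G$ be a connected decorated graph with at least one arrow and with positive multiplicities satisfying (\ref{rel}). Then every admissible covering of $\G$ is $G(X,f)$ for some germ with $\G(X,f)=\G$.}

\smallskip
The realization of $\G$ alone is in \cite{NP} and rests on \cite{W}. In the language of monodromy, (2.2) is close to the realization theorem of \cite{MaMo}, so we claim no novelty for it. We give a direct proof.

\pf Let $G(a)$ be admissible. For each non--arrow vertex $w$, take a curve $E_w$ of genus $g_w$ with distinct points $P_{wv}$ indexed by the neighbours of $w$. The Jacobian is divisible, so there is a line bundle $\mathcal N_w$ of degree $e_w$ for which the degree zero bundle
$$\Theta_w=\mathcal N_w^{m_w/M_w}\Big(\sum_v\frac{m_v}{M_w}P_{wv}\Big)$$
has order exactly $M_w/n_w$. A trivialization of $\Theta_w^{M_w/n_w}$ gives a function $\rho_w$ on the total space of $\mathcal N_w$. It is homogeneous of degree $m_w/n_w$ on the fibres, it vanishes to order $m_v/n_w$ along the fibre over $P_{wv}$, and it has no other zeros off $E_w$.

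Put $f_w=\rho_w^{n_w}$. If $f_w$ has an $n$--th root near $E_w$, then $n\,|\,M_w$, and the leading term of the root trivializes $\Theta_w^{M_w/n}$. So such a root exists exactly when $n\,|\,n_w$.

Let $vw$ be an edge between non--arrow vertices. Near $P_{wv}$ choose a fibre coordinate $x$ and a base coordinate $y$ with $\rho_w=x^{m_w/n_w}y^{m_v/n_w}$. Near $P_{vw}$ choose a base coordinate $x_1$ and a fibre coordinate $y_1$ with $\rho_v=x_1^{m_w/n_v}y_1^{m_v/n_v}$. Plumb neighbourhoods of the zero sections by
$$x_1=\exp(-2\pi\sqrt{-1}\,a_{vw}/m_w)\,x,\qquad y_1=y.$$
The functions $f_w$ glue to a function $f$ on a surface $Y$. By (\ref{rel}) and the presence of an arrow, the intersection matrix is negative definite. So the compact curves contract to a normal point $(X,o)$ \cite{G}, and $f$ descends to $X$.

The component $(w,j)$ of $F\cap T_w$ is given by $\rho_w=\delta^{1/n_w}\exp(2\pi\sqrt{-1}\,j/n_w)$. With $d=(n_v,n_w)$, the gluing gives $\rho_w^{n_w/d}=\exp(2\pi\sqrt{-1}\,a_{vw}/d)\,\rho_v^{n_v/d}$. This is the relation (\ref{adj}). The values of $a$ on the edges ending in arrows are irrelevant.\eop

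\subsection*{Realization on a fixed singularity.}

We need a Jacobi inversion theorem for distinct points with arbitrary positive weights.

\para{2.3}{Lemma.} {\em Let $R$ be a compact Riemann surface of genus $g$, let $\m\geq0$ be a divisor of degree $b$, and put $R^\circ=R\setminus|\m|$ and $V=H^0(R,K_R+\m)$. Let $P_1,\dots,P_k\in R^\circ$ be distinct, with $k\geq2g+b$, and let $d_1,\dots,d_k$ be positive integers. Then every linear form on $V$ equals $\omega\mapsto\sum d_i\int_{\gamma_i}\omega$ for some paths $\gamma_i$ in $R^\circ$ which start at the points $P_i$ and are pairwise distinct at every time.}

\pf We may assume that $r=\dim V>0$ and, after dividing the linear form, that $\gcd\{d_i\}=1$. The generalized Jacobian $J=V^*/H_1(R^\circ,\Z)$ is a connected algebraic group, and
$$\alpha:(R^\circ)^k\to J,\qquad \alpha(x)=\sum d_i\int_{P_i}^{x_i},$$
is a morphism \cite[Ch.~V]{S}. By moving the points along loops we can add any period. So it is enough to show that each fibre of $\alpha$ contains a point with distinct coordinates.

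Consider a stratum of $(R^\circ)^k$ on which the coordinates take $j$ distinct values $Q_1,\dots,Q_j$. The weights are positive, so the kernel of the differential of $\alpha$ along the stratum has dimension
\begin{equation}\label{ker}
j-r+h^0\big(K_R+\m-\textstyle\sum Q_l\big)\ \leq\ \max(j,\,2g-1+b)-r .
\end{equation}
For $j=k$ this shows that $\alpha$ is dominant. Let $W$ be the closure of its graph in $R^k\times J$. Then $W\to J$ is proper and onto, and every fibre $W_c$ has dimension at least $k-r$. By (\ref{ker}), the strata with $j<k$ meet $W_c$ in dimension less than $k-r$. It remains to prove the same bound for the points $x\in W_c$ with a coordinate in $|\m|$. Here $b>0$ and $r=g+b-1$.

We claim that such a point has at least $b$ coordinates in $|\m|$. Write $x=\lim x^n$, with $x^n\in(R^\circ)^k$ and $\alpha(x^n)\to c$. If $\omega\in V$ has purely imaginary periods on $R^\circ$, then $h=\operatorname{Re}\int\omega$ is single valued and $\sum d_ih(x_i^n)$ is bounded. Such a form exists for any principal parts allowed by $\m$ whose residues are real and have sum zero.

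Take simple poles with residues $1$ and $-1$ at two points of $|\m|$. The boundedness shows that if one of them is a coordinate of $x$, then so is the other. Thus every point of $|\m|$ is a coordinate of $x$.

Next, let $P$ have multiplicity $t$ in $\m$, and let $y$ be a local coordinate at $P$. The principal parts $d(\zeta y^{-l})$, $\zeta\in\C$, show that the sums $\sum_{x_i=P}d_i\,y(x_i^n)^{-l}$ are bounded for $1\leq l<t$. Put $\epsilon_n=\min_{x_i=P}|y(x_i^n)|$. Along a subsequence, $\epsilon_n/y(x_i^n)\to\eta_i$, and not all $\eta_i$ vanish. We get $\sum d_i\eta_i^l=0$ for $1\leq l<t$. By the Vandermonde determinant and the positivity of the $d_i$, at least $t$ indices are involved. This proves the claim.

The class of $\sum d_ix_i$ in the ordinary Picard group of $R$ is constant on $W_c$. Apply (\ref{ker}), with zero modulus, to the at most $k-b$ coordinates outside $|\m|$. The locus in question has dimension at most $k-b-g=k-r-1$.\eop

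\para{2.4}{-- The setting.} Fix the graph $\G_0$ of a good resolution, without loops or multiple edges, and let $\delta^0_w$ be the degree of a vertex $w$ in it. An {\em analytic structure} is a resolution $Y_0\to X$ whose dual graph is identified with $\G_0$. We regard $Y_0$ as a germ along its exceptional curve $E=\sum E_w$, and we put $E_w^\circ=E_w\setminus\operatorname{Sing}E$. A connected full subgraph of $\G_0$ is {\em rational} if $H^1(\cO_Z)=0$ for all divisors $Z>0$ supported on it. This depends only on the graph \cite{A}.

Let $\G$ be as in (2.2), obtained from $\G_0$ by resolving a curve, with all centres of blow--ups on the strict transform. Let $k_w$ be the number of distinct points in which the strict transform on $Y_0$ meets $E_w^\circ$. It can be read from $\G$. We put no restriction on the singularities or the multiplicities of the curve. A covering $G$ of $\G$ is {\em realized on $Y_0$} if some function on $X$, resolved by blow--ups of $Y_0$ of the given combinatorial type, has the graphs $\G$ and $G$.

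\para{2.5}{Theorem.} {\em a) If $k_w\geq2g_w+\delta^0_w$ for all $w\in\G_0$, then every admissible covering of $\G$ is realized on every analytic structure.

b) There is a constant $B$, depending only on $\G_0$, such that the same conclusion holds whenever the vertices with $k_w<B$ span a subgraph all of whose components are rational.

c) If the strict transform misses all the curves of a connected non--rational subgraph of $\G_0$, then on some analytic structure no covering of $\G$ is realized.}

\smallskip
Thus, for curves which meet each $E_w$ either in many points or not at all, the rationality of the untouched part is necessary and sufficient. We do not claim that the numerical bounds are optimal. For reduced transversal branches, where $G=\G$, part a) is \cite[4.1]{CNP}; a variant is announced in \cite{NP}. Our proof uses the idea of the Abel map of a surface singularity \cite{NN}, and the weak solutions from the classical proof of Abel's theorem \cite[\S20]{F}.

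\para{2.6}{Proof of (2.5), parts a) and b).} Fix $Y_0$ and an admissible covering $G$.

\smallskip\noindent{\bf Step 1.} Perform blow--ups $Y\to Y_0$ of the given type and choose transversal discs for the arrows. By (\ref{rel}), the divisor $\sum m_vE_v$ on $Y$ is the pullback of a divisor $\mathcal D$ on $Y_0$ with zero Chern class. So $\mathcal D$ has a {\em smooth equation}: a function $\phi$ which on the sets of an open cover has the form $h_ie^{\psi_i}$, where $h_i$ is a holomorphic equation of $\mathcal D$ and $\psi_i$ is $C^\infty$.

By (2.2), $G$ comes from a germ with graph $\G$, and the graph determines the topology of $(Y,D)$. So $G$ is defined by a class $\xi\in H^1(Y\setminus D,\Z)$ with value $m_v$ on the meridian of $E_v$. The difference $\xi-[\arg\phi]$ vanishes on all meridians, hence it comes from $H^1(Y,\Z)=H^1(Y_0,\Z)$. Multiplying $\phi$ by a smooth map to $S^1$, we arrange that $[\arg\phi]=\xi$.

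The functions $\psi_i-\psi_j$ are holomorphic and define a class $\beta(\phi)\in H^1(Y_0,\cO)$. If $\beta(\phi)=0$, then $f=\phi e^{-\psi}$ is holomorphic for some global smooth $\psi$, and $\xi_f=\xi$. We will move the curve until $\beta$ vanishes.

\smallskip\noindent{\bf Step 2.} Let $P$ be one of the $k_w$ points on $E_w^\circ$. Take a chart $(x,y)$, $|y|<1$, centred at $P$, in which $E=\{x=0\}$ and which contains no other such point. There $\mathcal D$ has an equation $x^{m_w}h$, where $h$ is a Weierstrass polynomial with $h(0,y)=y^d$ and $d=d_P>0$.

Let $\chi(y)$ be a bump function equal to $1$ for $|y|\leq1/2$ and to $0$ for $|y|\geq3/4$. For a polynomial $s(x)$ with $s(0)$ small, the map $\Phi(x,y)=(x,y-\chi(y)s(x))$ extends by the identity to a diffeomorphism of the germ $Y_0$. Then $\phi'=\phi\circ\Phi$ is a smooth equation of the divisor in which $h$ is replaced by $h'=h(x,y-s(x))$. Since $\Phi$ is holomorphic near the strict transform, it lifts to the embedded resolutions. Therefore this {\em move} changes neither $\G$ nor the covering defined by $\arg\phi$.

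A holomorphic function $\theta$ on $\{3/4<|y|<1\}$ is a \v Cech cocycle for the cover of $Y_0$ by the chart and the complement of $\{|y|\leq3/4\}$. Denote its class by $[\theta]$. On that complement $\phi'=\phi$. So, with a suitable sign convention,
\begin{equation}\label{move}
\beta(\phi')-\beta(\phi)=[\log(h'/h)].
\end{equation}

\smallskip\noindent{\bf Step 3.} Let $K$ be the canonical class. Choose $Z=\sum z_wE_w\geq E$, depending only on $\G_0$, with $-Z\cdot E_w\geq K\cdot E_w$ for all $w$. Then $H^1(Y_0,\cO(-Z))=0$ by the vanishing theorem of \cite{L}, so $H^1(Y_0,\cO)=H^1(\cO_Z)$. We choose a set $I$ of vertices and divisors $E\leq Z_0<Z_1<\dots<Z_n=Z$ such that:
\begin{itemize}
\item[(i)] $Z_0=Z'+\sum_{w\in I}E_w$, where $Z'$ is supported outside $I$ and $H^1(\cO_{Z'})=0$;
\item[(ii)] $k_w\geq2g_w+(Z_0-E_w)\cdot E_w$ for $w\in I$;
\item[(iii)] $Z_{i+1}=Z_i+E_w$ for some $w\in I$ with $k_w\geq2g_w+Z_i\cdot E_w$.
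\end{itemize}

In case a), let $I$ contain all vertices and let $Z_0=E$. We build the sequence downwards. If $Z_{i+1}\neq E$, negative definiteness gives $w$ in the support of $Z_{i+1}-E$ with $(Z_{i+1}-E)\cdot E_w<0$. Then $Z_i=Z_{i+1}-E_w$ satisfies $Z_i\cdot E_w<\delta^0_w$.

In case b), put $B=\max_w\big(2g_w+(Z-z_wE_w)\cdot E_w\big)$ and $I=\{w:k_w\geq B\}$. Let $Z'$ be the part of $Z$ outside $I$. Then any order of adding the remaining curves works.

\smallskip\noindent{\bf Step 4.} We first make $\beta$ vanish on $Z_0$. The dual of $H^1(\cO_{Z_0})$ is $H^0(Z_0,K+Z_0)$. With $\m_w=(Z_0-E_w)|_{E_w}$, consider the restriction
$$H^0(Z_0,K+Z_0)\longrightarrow\bigoplus_{w\in I}H^0(E_w,K_{E_w}+\m_w).$$
Its kernel is $H^0(Z',K+Z')=H^1(\cO_{Z'})^*=0$. So $\beta|_{Z_0}$ extends to a linear form on the direct sum.

In a chart on $E_w$ with $w\in I$, the class $[\theta]$ pairs with $\omega$ to $(2\pi\sqrt{-1})^{-1}\oint\theta(0,y)\,\omega$. For a move with constant $s$ we have $\theta(0,y)=d\log((y-s)/y)$, where $d=d_P$. Integration by parts shows that the pairing is $-d_P\int_0^s\omega$. Any path of distinct points is homotopic to a finite succession of such moves. By (ii) and (2.3), we can reach $\beta|_{Z_0}=0$.

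Suppose now that $\beta|_{Z_i}=0$ and $Z_{i+1}=Z_i+E_w$. Then $\beta|_{Z_{i+1}}$ comes from $H^1(E_w,\cO(-Z_i))$. Let $l\geq1$ be the coefficient of $E_w$ in $Z_i$. By (iii), $H^1(E_w,\cO(-Z_i+\sum P))=0$, where the sum runs over the $k_w$ points. Hence $H^1(E_w,\cO(-Z_i))$ is spanned by the classes of $x^l/y$ at these points. The move $s=tx^l$ is allowed for every $t\in\C$, and for it
$$\log(h'/h)\equiv-t\,d_P\,x^l/y\pmod{x^{l+1}}.$$
By (\ref{move}), such moves make $\beta|_{Z_{i+1}}$ vanish. At the end of the sequence $\beta=0$.\eop

\para{2.7}{Proof of (2.5), part c).} Let $E'$ be the non--rational configuration. A function with graph $\G$ trivializes $\mathcal L=\cO(\sum_{w\in\G_0}m_wE_w)$ near $E'$.

Start with any $Y_0$. Let $V>0$ be a minimal divisor supported on $E'$ with $H^1(\cO_V)\neq0$, and let $E_w$ have coefficient $l+1\geq1$ in $V$. By minimality, $H^1(E_w,\cO(E_w-V))\to H^1(\cO_V)$ is onto. So in a chart at a point of $E_w^\circ$ there is a function $\theta=x^l\theta_0(y)$ with $[\theta]\neq0$ on $V$.

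Reglue this chart by $(x,y)\mapsto(xe^{t\theta},y)$. The graph $\G_0$ does not change. Neither does the analytic space $V$, since the map is the identity modulo $x^{l+1}$. But $\mathcal L|_V$ is multiplied by $\exp(\pm tm_w[\theta])$. The exponential map has countable kernel, so $\mathcal L|_V$ is non--trivial for general $t$. Contracting $E$ gives the required structure.\eop

\section{The resolution graphs of the cyclic coverings}

We now combine the previous sections. After the main theorem we discuss the role of the projection to $\G$, and then degenerations of compact curves.

\subsection*{The classification.}

\para{3.1}{-- N\'emethi's construction.} We recall the main theorem of \cite[\S3]{N}, with some facts from its proof. Put $\nu_v=(N,n_v)$ and $\nu_e=(N,n_e)$. Let $\pi:\tilde Y\to Y$ be the normalization of $\{z^N=f\}$. The dual graph of $\pi^{-1}(D)$ is $\md_NG(X,f)$.

A curve above $E_w$ has ramification index $r_w=N/(N,m_w)$, and $z$ has multiplicity $m_w/(N,m_w)$ along it. If it is compact, its genus $\tilde g_w$ is given by
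$$\nu_w(2-2\tilde g_w)=\chi_w:=(2-2g_w-\delta_w)(N,m_w)+\sum_{v\text{ adjacent to }w}(N,m_v,m_w),$$
where $\delta_w$ is the degree of $w$ in $\G$. A point above an edge $e=vw$ is a cyclic quotient singularity of order
$$s_e=\frac{N\,(N,m_v,m_w)}{(N,m_v)(N,m_w)},$$
whose decorated string depends only on $m_v,m_w$ and $N$. Inserting these strings, and computing the remaining self--intersections by (\ref{rel}), one obtains $\G(X_{f,N},z)$.

An isomorphism of two such decorated graphs is {\em over $\G$} if it preserves the set of vertices above each vertex, and the set of strings above each edge. We denote the link of $X_{f,N}$ by $L_{f,N}$; it is a disjoint union if $X_{f,N}$ is. Finally, put
$$\kappa_N(f)=\kappa(\md_NG(X,f)).$$
Given $\G$, this consists of the integers $\nu_w$ with $g_w>0$, and of the subgroups $\Lambda_{q,C}$ for the prime powers $q\,|\,N$.

\para{3.2}{Theorem.} {\em Fix $N$ and an embedded resolution graph $\G$, and consider all germs $(X,f)$ with $\G(X,f)=\G$.

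a) The graphs $\G(X_{f,N},z)$ of two such germs are isomorphic over $\G$ if and only if their invariants $\kappa_N$ are equal.

b) The values of $\kappa_N$ are given by arbitrary divisors $\nu_w$ of $(N,M_w)$ at the vertices with $g_w>0$, together with an arbitrary compatible family $\{\Lambda_{q,C}\}_{q|N}$. Under the hypotheses of (2.5) a) or b), all values occur on each analytic structure.

c) The following are equivalent:
\begin{itemize}
\item[(1)] for every prime $p\,|\,N$, $\G^{(p)}$ is a forest whose vertices have genus zero;
\item[(2)] the graph $\G(X_{f,N},z)$ is the same for all these germs;
\item[(3)] the homeomorphism type of $L_{f,N}$ is the same for all of them;
\item[(4)] the group $H_1(L_{f,N},\Z)$ is the same for all of them.
\end{itemize}}

\smallskip
The implication (4)$\Rightarrow$(1) comes from the following extremal property. In it, $A$ is the intersection matrix of $\G$, and $\Delta$ is formed on the subgraph of non--arrow vertices $w$.

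\para{3.3}{Proposition.} {\em One has
\begin{align}
b_1(L_{f,N})&=b_0(L_{f,N})+\sum_w(\nu_w-\chi_w)+{\sum_e}'\nu_e,\label{betti}\\
|\operatorname{Tors}H_1(L_{f,N},\Z)|&=\prod_w\Big(\frac{N}{r_w^2\nu_w}\Big)^{\nu_w}\prod_e s_e^{\nu_e}\cdot\det(-A)\cdot\Delta(\md_NG(X,f)),\label{tors}
\end{align}
where $\sum'$ omits the edges ending in arrows.

Among the germs with graph $\G$, a germ $f_0$ with split covering has the largest $b_1$. Any germ with the same $b_1$ and with $\kappa_N(f)\neq\kappa_N(f_0)$ has a strictly larger torsion subgroup.}

\pf The first homology of a singularity link is the sum of the cokernel of the intersection matrix and a free group of rank $2g+c$. Here $g$ is the total genus and $c$ is the first Betti number of the graph \cite[\S2]{N}. In our case $2g=\sum(2\nu_w-\chi_w)$ and $c=\sum'\nu_e-\sum\nu_w+b_0$. This gives (\ref{betti}).

Let $\tilde A$ be the intersection matrix of $\G(X_{f,N},z)$. The Schur complement of the strings is Mumford's rational intersection matrix $Q$ of $\tilde Y$ \cite{Mu}. So $\det(-\tilde A)=\prod s_e^{\nu_e}\det(-Q)$.

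Write $\pi^*E_w=\sum_iF_{w,i}$, where $i\in\Z_{\nu_w}$ and $F_{w,i}$ is $r_w$ times the curve $(w,i)$. These curves are disjoint. By the projection formula and the cyclic symmetry, $F_{w,i}^2=Ne_w/\nu_w$. Likewise $F_{v,i}\cdot F_{w,j}=N/[\nu_v,\nu_w]$ for each of the $[\nu_v,\nu_w]$ adjacent pairs above an edge $vw$.

Extend $Q$ to a hermitian form and use the basis $F_w^\lambda=\sum_i\lambda^{-i}F_{w,i}$, where $\lambda^{\nu_w}=1$. Vectors with different $\lambda$ are orthogonal, and by (\ref{adj}) the block of $\lambda$ is $NA_\lambda$. The determinant of the change of basis has squared modulus $\prod_w(r_w^2\nu_w)^{\nu_w}$. This gives (\ref{tors}), and it shows that $\Delta\neq0$.

Each $\nu_w$ divides $(N,M_w)$, and $b_0$ divides $\gcd\{\nu_w\}$. For $f_0$ these are equalities. So $b_1$ is largest for $f_0$, and a germ with the same $b_1$ has the same $\nu_w$. If its $\kappa_N$ is different, then some $\Lambda_{q,C}$ is non--zero, so $C$ contains a closed walk which is not balanced. For $f_0$ all closed walks are balanced. Now apply (1.6) and (\ref{tors}).\eop

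\para{3.4}{Example.} In \cite[\S3]{N}, the germs $x^2+y^4$ and $x^2-y^3+y^4$ on the surface $\{z^2+(x^2-y^3)(x^3-y^2)=0\}$ are compared. Their common graph has only rational vertices, and $\G^{(2)}$ is a triangle with self--intersections $-2,-4,-4$. So $\kappa_2$ has two values, and the two double coverings found there are the only ones possible. Here $\det(-A)=5$, and $\Delta$ is $20$ or $24$. By (\ref{tors}), the torsion subgroups have orders $200$ and $240$.

\para{3.5}{Proof of the Theorem (3.2).} By (3.1), all strings and decorations depend only on $\G$, $N$ and the $\nu_v$. So two graphs $\G(X_{f,N},z)$ are isomorphic over $\G$ exactly when the graphs $\md_NG(X,f)$ are. Part a) now follows from (1.3) a). Part b) follows from (\ref{adm}), (1.3) b), (2.2) and (2.5).

Assume (1). Then $\nu_w=1$ whenever $g_w>0$. Also, for a power $q\,|\,N$ of $p$, the graph $\G_q\subset\G^{(p)}$ is a forest. So $\kappa_N$ has a single value, which gives (2). The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear.

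Suppose that (1) fails at $p$. If $\G^{(p)}$ has a vertex of positive genus, modify the split covering by taking $n_w=1$ there. Otherwise $\G^{(p)}$ contains a cycle; keep $n_v=M_v$ and take a cochain with value $1$ on it. By (2.2), both this covering and the split one come from germs, and their invariants $\kappa_N$ differ. By (3.3), the groups $H_1$ differ.\eop

\para{3.6}{Remark.} The analogue of (1)$\Rightarrow$(2) for curves is due to \cite{MM}, see (3.10). A related sufficient condition for the uniqueness of a graph covering is in \cite[\S1]{N}.

\para{3.7}{Corollary.} {\em Let $X$ be a normal surface singularity and let $N\geq2$. The link of $X$ fails to be a rational homology sphere if and only if there are reduced functions $f_1,f_2$ on $X$ with $\G(X,f_1)=\G(X,f_2)$ and $H_1(L_{f_1,N},\Z)\not\simeq H_1(L_{f_2,N},\Z)$.}

\pf For a rational homology sphere, condition (1) always holds. Otherwise $\G_0$ has a cycle or a vertex of positive genus. Choose an integral divisor $Z$ supported on $E$ with $k_w:=-Z\cdot E_w\geq2g_w+\delta_w^0$. Let $S$ consist of $k_w$ disjoint branches $\{x=y^N\}$ on each $E_w^\circ=\{x=0\}$, and let $\G$ be the embedded resolution graph of $S+NZ$. A neighbour of $w\in\G_0$ in $\G$ either lies in $\G_0$ or has multiplicity $N(m_w+1)$. So $N\,|\,M_w$ on $\G_0$, and (1) fails. By (2.5) a), the two coverings used in (3.5) are realized on $X$.\eop

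\subsection*{Forgetting the projection to $\G$.}

Part c) of (3.2) does not involve the projection to $\G$, but part a) does. If there are enough arrows, it suffices to remember their numbering. In general, some marking is necessary.

\para{3.8}{Proposition.} {\em In the setting (2.4), assume that no edge of $\G_0$ is blown up, that $k_w\geq3$ for all $w$, and that all arrows have multiplicity one. Then two graphs $\G(X_{f,N},z)$, with their arrows numbered by those of $\G$, are related by blow--ups and blow--downs if and only if their invariants $\kappa_N$ are equal.}

\pf One direction is (3.2) a). For the other, repeatedly delete the non--arrow leaves of $\G(X_{f,N},z)$, forget the vertices of degree two, and give all edges length one. The resulting metric graph $\Sigma$ is invariant under blow--ups. The group $\Z_N$ acts on it and fixes the arrows, so distances from an arrow can be computed in $\Sigma/\Z_N$. This quotient is homeomorphic to a subgraph of $\G$ containing $\G_0$ and the arrows.

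For $w\in\G_0$, choose arrows in three different trees attached at $w$. The points of $\Sigma$ which lie on a shortest path between each two of them are exactly the vertices above $w$. So an isomorphism of the graphs $\Sigma$ which respects the numbering induces an isomorphism of the coverings $\md_NG$ over $\G_0$. All cycles and all vertices of positive genus of $\G$ lie in $\G_0$. Hence (1.3) gives the equality of the invariants.\eop

\para{3.9}{Example.} Join two vertices $u,v$ by five paths of length two, and attach a triangle at each of $u$ and $v$. Add an arrow at $u$. Let all genera be zero and all multiplicities be $5$. Let the cochains $a,a'$ have value $j$ along the $j$--th path, and values $(1,1)$, respectively $(1,2)$, on the two triangles. No automorphism of $\G$ identifies the two subgroups of $H^1(\G,\Z_5)$, since $2\not\equiv\pm1\pmod5$.

In both coverings, the five paths lift to a subdivided complete bipartite graph $K_{5,5}$, and each triangle lifts to a $15$--gon. Any permutation of the fibre above $v$ extends to $K_{5,5}$. So the two graphs $\G(X_{f,N},z)$ are isomorphic as abstract decorated graphs for every $N$. Thus all the links $L_{f,N}$ together do not determine $\kappa_5(f)$, even up to automorphisms of $\G$.

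\subsection*{Degenerations of compact curves.}

\para{3.10}{} Let $f:Y\to\{|t|<\epsilon\}$ be a proper family of connected curves of genus at least two, smooth outside $0$, whose central fibre has normal crossings. After blowing up, its graph $\G$ has no loops or multiple edges. It has no arrows, and $A$ is semidefinite. The {\em reduction type} is the class of the decorated graph modulo blow--ups.

The constructions (2.1), (2.2) and (3.1) take place near the central fibre, so they apply here, with the contraction omitted. The coverings which come from such families are therefore exactly the {\em connected} admissible ones. By Grothendieck's existence theorem, these families also give curves over $\C((t))$.

Put $m=\gcd\{m_v\}$, and let $\mu_p$ be $c_{\G^{(p)}}$ plus the number of vertices of $\G^{(p)}$ of positive genus. Call a prime $p$ {\em good} if either $p\nmid m$ and $\mu_p=0$, or $p\,|\,m$ and $\mu_p=1$. By \cite{MM}, if all primes dividing $N$ are good, then $\G$ determines the reduction type after the base change of degree $N$. The converse is checked there in genus two and is expected in every genus.

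\para{3.11}{Theorem.} {\em Suppose that some prime $p\,|\,N$ is not good. Then there are two families with graph $\G$ whose base changes of degree $N$ have different reduction types, except possibly in the following case: $p=2$ divides $m$, all genera are zero, and $\G$ is a subdivided theta graph with trees attached. In that case the conclusion can fail, already in genus three.}

\pf By the Chinese remainder theorem, the primary parts of an admissible covering can be chosen independently. The number of its components is divisible by a prime $l$ exactly when $l$ divides all $n_v$ and $a$ vanishes in $H^1(\G,\Z_l)$. A connected covering exists, so $\mu_p\geq1$ if $p\,|\,m$. Thus, as $p$ is not good, $\mu_p\geq2$ if $p\,|\,m$, and $\mu_p\geq1$ otherwise.

\smallskip\noindent{\bf Case 1.} {\em $\G^{(p)}$ has a vertex $w$ with $g_w>0$.} Start with a connected covering and change only its $p$--part. If $p\,|\,m$, use a cycle or another vertex of positive genus to keep it connected. Let the $p$--part of $n_w$ be $1$ or $p$, with all other covering data equal. The two graphs $\md_NG$ are connected, and they have the same number of edges but different numbers of vertices. So their first Betti numbers differ.

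\smallskip\noindent{\bf Case 2.} {\em There is no such vertex, and $p\nmid m$.} Then $\G^{(p)}$ contains a cycle $\gamma$. Start with a connected covering. Make the $p$--part of its cochain zero to get $G$, and make its value on $\gamma$ non--zero modulo $p$ to get $G'$. Both are connected. Every walk balanced for $\md_NG'$ is balanced for $\md_NG$. The converse fails for the $N'$--fold iterate of $\gamma$, where $N'$ is the prime--to--$p$ part of $N$.

The order $\tau$ of $\operatorname{Tors}\operatorname{coker}\tilde A$ is invariant under blow--ups. The principal cofactors of $-\tilde A$ are $\tau$ times the squares of the entries of the primitive kernel vector. The formula for $\det(-\tilde A)$ proved in (3.3) remains valid if each $e_w$ is lowered by $\eta$ and each self--intersection above $w$ by $\eta N/(r_w^2\nu_w)$. Differentiating at $\eta=0$, we find that $\tau$ is $\Delta(\md_NG)$ times a positive constant, which depends only on $\G$, $N$ and the covering data. By (1.6), the values of $\tau$ for $G$ and $G'$ differ.

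\smallskip\noindent{\bf Case 3.} {\em All genera are zero, $p\,|\,m$ and $c=c_\G\geq2$.} The covering data are now fixed. Assume that all connected coverings give the same reduction type. In the graph of the base change, give an edge between multiplicities $m',m''$ the length $1/(m'm'')$. The number of cycles of a given length is then invariant under blow--ups. Give each edge of $\G$ the length of a string above it, and let $\ell$ be the length of the shortest cycles of $\G$.

A cycle of length $\ell$ upstairs maps either onto a tree or isomorphically onto a shortest cycle $\gamma$. The number of cycles of the first kind does not depend on $a$. The second kind exists only if $\gamma$ is balanced, and then the covering is trivial as a graph over $\gamma$ by (1.3). So for certain constants $\omega_\gamma>0$, the sum of the $\omega_\gamma$ over the balanced shortest cycles is the same for all connected coverings.

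Fix a non--zero $\bar a\in H^1(\G,\Z_p)$. Average this sum over the classes $a$ modulo $\operatorname{lcm}\{M_v\}$ which lift $\bar a$ and give connected coverings. The proportion for which $\gamma$ is balanced is zero if $\bar a(\gamma)\neq0$. Otherwise it is a positive number independent of $\bar a$, because $\gamma$ is primitive and $c\geq2$. Thus the shortest cycles define a non--zero measure on the projective space of $H_1(\G,\Z_p)$ which gives all hyperplanes the same mass. The incidence matrix of points and hyperplanes of a finite projective space is invertible, so this measure is uniform.

Hence every non--zero class in $H_1(\G,\Z_p)$ is supported on a cycle of length $\ell$. Now assign to each edge lying on a cycle the linear form ``coefficient of this edge'', weighted by its length. This measure on the dual projective space again gives all hyperplanes the same mass, so every point of that space comes from an edge. After pruning the leaves and forgetting the vertices of degree two, at most $3c-3$ edges remain. Therefore
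$$\frac{p^c-1}{p-1}\leq3c-3 .$$
This forces $p=c=2$, with three edges each lying on a cycle. So $\G$ is of the exceptional kind.

\smallskip
Finally, join two rational $(-3)$--curves by three disjoint rational $(-2)$--curves, and give all five curves multiplicity $2$. This is a fibre of genus three with $m=2$ and $\mu_2=2$, so the prime $2$ is not good. Its connected admissible coverings correspond to the three non--zero elements of $H^1(\G,\Z_2)$, and the automorphisms of $\G$ permute them transitively. So families with this graph exist, and for each $N$ all of them have the same reduction type after the base change of degree $N$.\eop

\begin{thebibliography}{MaMo}

\bibitem[A]{A} M. Artin, {\em On isolated rational singularities of surfaces}, Amer. J. Math. 88 (1966).

\bibitem[CNP]{CNP} C. Caubel, A. N\'emethi and P. Popescu-Pampu, {\em Milnor open books and Milnor fillable contact 3-manifolds}, Topology 45 (2006).

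\bibitem[Fm]{Fm} R. Forman, {\em Determinants of Laplacians on graphs}, Topology 32 (1993).

\bibitem[F]{F} O. Forster, {\em Lectures on Riemann Surfaces}, Graduate Texts in Math. 81, Springer, 1981.

\bibitem[G]{G} H. Grauert, {\em \"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962).

\bibitem[L]{L} H. Laufer, {\em On rational singularities}, Amer. J. Math. 94 (1972).

\bibitem[LUZ]{LUZ} Y. Len, M. Ulirsch and D. Zakharov, {\em Abelian tropical covers}, arXiv:1906.04215.

\bibitem[MM]{MM} J. Mart\'inez-Mar\'in, {\em Reduction types of curves in tame extensions}, arXiv:2611.28255.

\bibitem[MaMo]{MaMo} Y. Matsumoto and J. M. Montesinos-Amilibia, {\em Pseudo-periodic Maps and Degeneration of Riemann Surfaces}, Lecture Notes in Math. 2030, Springer, 2011.

\bibitem[Mu]{Mu} D. Mumford, {\em The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961).

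\bibitem[NN]{NN} J. Nagy and A. N\'emethi, {\em The Abel map for surface singularities I, II}, Math. Ann. 375 (2019); Adv. Math. 371 (2020).

\bibitem[N]{N} A. N\'emethi, {\em Resolution graphs of some surface singularities, I. (Cyclic coverings)}, Contemp. Math. 266 (2000); arXiv:math/0003084.

\bibitem[NS]{NS} A. N\'emethi and \'A. Szil\'ard, {\em Milnor fibre boundary of a non-isolated surface singularity}, arXiv:0909.0354.

\bibitem[NP]{NP} W. D. Neumann and A. Pichon, {\em Complex analytic realization of links}, arXiv:math/0610348.

\bibitem[S]{S} J.-P. Serre, {\em Algebraic Groups and Class Fields}, Graduate Texts in Math. 117, Springer, 1988.

\bibitem[VZ]{VZ} M. Vetluzhskikh and D. Zakharov, {\em Critical groups in harmonic abelian quotients}, arXiv:2409.04629.

\bibitem[W]{W} G. B. Winters, {\em On the existence of certain families of curves}, Amer. J. Math. 96 (1974).

\end{thebibliography}

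\end{document}
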